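\documentclass[twocolumn,aps,prl,amssymb,amsmath]{revtex4}
\usepackage{bm}
\newcommand{\PP}{{\cal P}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Lagrangian acceleration at large velocity in multifractal cascades
and exact Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multifractal predictions for fluid particles are examined in two settings
where they can be proved or disproved: a multiplicative cascade, and a new
ensemble of exact, stationary, homogeneous and isotropic solutions of the Euler
equations. In these flows we establish the predicted Lagrangian structure
functions and acceleration moments, and bound the acceleration distribution from
both sides. The prediction $v^{4.57}$ for the acceleration variance conditioned
on the velocity fails in both settings. We derive the correct law at all orders,
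uniformly in the Reynolds number. For She--L\'ev\^eque statistics its exponent is
$21.2$ below a crossover speed and $5.4$ above it. The last value is also the
sharp upper limit in a class of forced Navier--Stokes flows.
\end{abstract}

\maketitle

The acceleration of a fluid particle in turbulence is strongly intermittent
\cite{laporta}, and its dependence on the particle's velocity matters for
stochastic models of dispersion \cite{sawford}. Biferale {\it et al.}
\cite{biferale}, building on \cite{borgas,bdm}, obtained three Lagrangian
predictions from the Eulerian multifractal spectrum $D(h)$: the exponents of the
velocity structure functions, the distribution of the acceleration, and the law
$\langle a^2|v\rangle\propto v^{4.57}$. The first two have since been refined
\cite{chevillard}, and their accuracy at high Reynolds number has been questioned
\cite{buaria}. The third competes with the estimate $v^6$ of Sawford {\it et al.}
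\cite{sawford} (see \cite{crawford} for measurements), and with the exponential
growth in the kinetic energy found in simulations by Zamansky \cite{zamansky}.
These laws rest on dimensional arguments or on fits. The closest rigorous results
are one-sided, and bound the roughness of trajectories in H\"older continuous
flows \cite{isett,chang}.

In this letter we show that the third prediction is not what a multifractal
cascade gives, and we replace it by a two-sided law, Eq.~(\ref{main}). The
argument of \cite{biferale} identifies the particle's velocity with the
large-scale amplitude. The velocity is, however, a sum over all scales, and the
cheapest way to make it large is to keep the cascade on its most singular branch
for many steps. We also construct exact Euler flows with prescribed
intermittency. In them the new law holds for true fluid particles, together with
the scaling laws behind the first two predictions.

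We take the integral scale and the rms large-scale amplitude as units, and set
$\Rey=1/\nu\ge1$. The amplitude $V$ is the modulus of a standard Gaussian
variable, with $G(x)=\PP(V>x)$. For a fixed ratio $\lambda>1$, generation $n$ has
the size, velocity and Reynolds number
\[
\ell_n=\lambda^{-n},\quad w_n=VW_1\cdots W_n,\quad R_n=w_n\ell_n/\nu .
\]
The multipliers are independent copies of a variable $W$, independent of $V$. We
assume that $0<W\le b=\lambda^{-h_-}<1$, that $W=b$ has positive probability, and
that otherwise $W\le b'<b$. Thus $h_->0$ is the smallest H\"older exponent. We
write $\langle X;B\rangle$ for the mean of $X$ times the indicator of $B$. The
positive constants $c,C$, and those implied by the two-sided bound $\asymp$, may
depend on the model and on the order of a moment. They never depend on $\Rey$, on
a lag or on a threshold.

Our first setting, {\em the cascade}, is the model of \cite{biferale} with the
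velocity written as a sum of increments, as in synthetic signals
\cite{synthetic}. It stops at the first generation $N$ with $R_N\le1$
\cite{paladin}, and
\begin{equation}
\bm v=\sum_{k=0}^N w_k\bm e_k,\qquad |\bm a|=A=\nu^2/\ell_N^3 ,
\label{cascade}
\end{equation}
where the $\bm e_k$ are independent isotropic unit vectors. The choice
$W=\lambda^{-1/9}(2/3)^{j/3}$, with $j$ Poisson of mean $2\ln\lambda$, gives the
She--L\'ev\^eque exponents exactly for any $\lambda$, with $h_-=1/9$ \cite{sl}.

Our second setting, {\em the Euler flows}, consists of vortices nested inside one
another. Inserting radial vortices where a background flow moves rigidly is a
known way to build quasi-periodic solutions \cite{crouseilles,enciso}, and we
iterate it at random. Here $W$ takes finitely many values in
$[\lambda^{-h_+},b]$, with $h_+<1/2$ and $\lambda^{1-2h_+}\ge100$. Identify the
plane with $\mathbb C$. On each circle of radius $1-2j/\lambda\ge1/2$,
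$j=1,2,\dots$, centre as many disjoint discs of radius $1/\lambda$ as possible,
and call their centres $d_i$. There are at least $0.24\lambda$ circles with at
least $1.5\lambda$ discs on each, so the discs cover a fraction $\phi\ge1/3$ of
the unit disc. The outermost circle has radius $\rho=1-2/\lambda$. Fix a smooth
nonincreasing function $g$, equal to $1$ on $[0,1-1/\lambda]$ and to $0$ on
$[1,\infty)$.

The vortices of generation $0$ are unit discs with amplitude $V$ and fixed
centres, on a randomly shifted square lattice of spacing $2$. A vortex with
radius $\ell$, amplitude $w$ and centre $z(t)$ has the rotation rate
$\Omega=w/\ell$. If $w\ell>\nu$, it carries daughters of radius $\ell/\lambda$,
centred at $z+\ell d_ie^{\mathrm i(\beta+\Omega t)}$. Each daughter's amplitude
is $w$ times a new multiplier, and each vortex has its own uniform phase $\beta$.
The velocity field is
\begin{equation}
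u(x,t)=\sum_{\rm vortices}\mathrm i\,(\Omega-\Omega')\,
g\!\left(\frac{|x-z|}{\ell}\right)(x-z),
\label{field}
\end{equation}
where $\Omega'$ is the rate of the parent, or $0$ in generation $0$. For each $V$
there are finitely many generations, so $u$ is smooth.

To see that (\ref{field}) solves the Euler equations, add the vortices one
generation at a time. Before a vortex is added, the flow in its disc is the rigid
motion $\dot z+\mathrm i\Omega'(x-z)$. Afterwards it is
$\dot z+\mathrm i\omega(|x-z|)(x-z)$, with
$\omega(s)=\Omega'+(\Omega-\Omega')g(s/\ell)$. This field is solenoidal, and is
again rigid in the core where the daughters lie. The acceleration changes by
$-(\omega^2-\Omega'^2)(x-z)$. This is balanced by adding
$-\int_{|x-z|}^{\ell}(\omega^2-\Omega'^2)s\,\dd s$ to the pressure in the disc,
and nothing changes outside it.

We extend $u$ to three dimensions as a columnar flow and apply a uniformly random
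orthogonal transformation. The ensemble is then homogeneous and isotropic. It is
stationary because time only shifts the phases. We condition throughout on the
particle lying in a disc of generation $0$, since the remaining fluid is at rest.

Let $N$ now be the generation of the smallest vortex containing the particle. At
each generation with $R_k>1$ the particle lies in a daughter with probability
$\phi$, much as in the random $\beta$-model \cite{beta}. Its trajectory is a sum
of epicycles,
\begin{equation}
X(t)={\rm const}+\sum_{k=0}^N x_ke^{\mathrm i\omega_kt}.
\label{epi}
\end{equation}
For $k<N$ we have $\omega_k=\Omega_k=w_k/\ell_k$ and
$1/2\le|x_k|/\ell_k\le\rho$. The last term has $|x_N|\le\ell_N$ and
$\Omega_{N-1}\le\omega_N\le\Omega_N$. Given $N$, the amplitudes and the moduli
$|x_k|$, the directions of the $x_k$ are independent and uniform. Both $\Omega_k$
and $A_k=w_k^2/\ell_k$ grow by a factor between $100$ and $\lambda$ at each step.
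For the Euler flows we set $A=A_N$.

In both settings define $\zeta(p)$ by
\begin{equation}
\phi\langle W^p\rangle=\lambda^{-\zeta(p)},
\label{zeta}
\end{equation}
with $\phi=1$ for the cascade. Write $\langle\cdot\rangle_p$ for averages in
which the law of each multiplier is reweighted by $\phi\lambda^{\zeta(p)}W^p$.
For any nonnegative function $\Psi$ of $V,W_1,\dots,W_k$ we then have
\begin{equation}
\phi^k\big\langle w_k^p\,\ell_k^{-\zeta(p)}\Psi\big\rangle
=\langle V^p\Psi\rangle_p .
\label{tilt}
\end{equation}
The same identity holds starting from any later generation.

For the Euler flows, $\zeta(p)\le ph_++\ln3/\ln\lambda$, so $0<\zeta(p)<p/2$ for
$p\ge1$. Any continuous spectrum on $[h_-,h_+]$ with maximum $3$ can be
approximated. Take $m$ exponents $h_i$, including $h_-$ and the maximiser, and
give $W=\lambda^{-h_i}$ a probability proportional to $\lambda^{D(h_i)}$. Then
$\zeta(p)$ differs from $\min_i[ph_i+3-D(h_i)]$ by at most $\ln(3m)/\ln\lambda$,
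for all $p\ge0$.

The $\zeta(p)$ are the Eulerian exponents of the flows. There is a constant
$r_0>0$ such that, for $p\ge1$ and for both full and longitudinal increments,
\begin{equation}
\langle|\delta_ru|^p\rangle\asymp r^{\zeta(p)},\qquad
\nu^{1/(1+h_+)}\le r\le r_0 .
\label{euler}
\end{equation}
Indeed, the part $u_n$ of (\ref{field}) due to generation $n$ satisfies
$\langle|u_n|^p+|\ell_n\nabla u_n|^p\rangle\le C\ell_n^{\zeta(p)}$. Minkowski's
inequality bounds the $p$th root of the left side of (\ref{euler}) by
$C\sum_n\ell_n^{\zeta(p)/p}\min(1,r/\ell_n)\le Cr^{\zeta(p)/p}$. Conversely,
choose $n$ with $r_0/\lambda<r/\ell_n\le r_0$. If $V\ge1$, the cutoff does not
act before generation $n$. In the rim of a vortex of that generation, $u$ is a
rigid motion plus a fixed strained profile of amplitude at least $0.99w_n$. For
$r_0$ small, the longitudinal increment therefore exceeds $cw_n$ for a fixed
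fraction of positions and orientations. This contributes
$c\phi^n\langle w_n^p;V\ge1\rangle\asymp r^{\zeta(p)}$.

We turn to the Lagrangian structure functions of these flows. For $q\ge1$ and
$\nu^{(1-h_+)/(1+h_+)}<\tau\le1/2$,
\begin{equation}
\langle|\delta_\tau\bm v|^q\rangle\asymp\tau^{\zeta(p)},
\qquad\mbox{where } p-\zeta(p)=q .
\label{lagr}
\end{equation}
This exponent is the one predicted in \cite{borgas,bdm,biferale},
$\inf_h[hq+3-D(h)]/(1-h)$, when $3-D$ is the Legendre transform of $\zeta$. For
the upper bound, (\ref{epi}) gives $|\delta_\tau\bm v|\le2\sum_{k\le N}B_k$ with
$B_k=w_k\min(1,\Omega_k\tau)$. The $B_k$ first rise and then fall geometrically,
so $(\sum B_k)^q\le C\sum B_k^q$. With $\zeta=\zeta(p)$,
\[
B_k^q=\tau^{\zeta}w_k^p\ell_k^{-\zeta}\,\psi(\Omega_k\tau),\qquad
\psi(x)=x^{-\zeta}\min(1,x^q).
\]
Since $0<\zeta<q$, the sum $\sum_k\psi(\Omega_k\tau)$ is bounded, and
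(\ref{tilt}) gives $C\tau^\zeta$.

For the lower bound take $1\le V\le2$, and let $k$ be the first generation with
$\Omega_k\tau\ge1/\lambda$. Then $\Omega_k\tau\le1$, so
$\ell_k\ge\tau^{1/(1-h_+)}$ and $R_k>1$. If $N>k$, the $k$th term of
$\delta_\tau\bm v$ has modulus at least $cw_k$. The other terms have independent
symmetric directions, so by Jensen's inequality they cannot lower the $q$th
moment. Finally $w_k^q\ge\tau^\zeta w_k^p\ell_k^{-\zeta}$. Summing (\ref{tilt})
over the values of $k$ gives $c\tau^\zeta$.

To treat the acceleration $-\sum\omega_k^2x_k$ we must exclude cancellations
between its terms. For every $U\ge0$ we claim that $|\bm a|\le2A$ and
\begin{equation}
\PP\big(|\bm a|\ge\tfrac{A}{34},\,|\bm v|>U\,\big|\,{\cal F}\big)
\ge\tfrac1{72}\,\PP\big(|\bm v|>U\,\big|\,{\cal F}\big),
\label{last}
\end{equation}
where ${\cal F}$ fixes $N$, the amplitudes and the $x_k$ with $k<N$. The terms
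with $k<N$ sum to at most $A/99$. Hence $|\bm a|\le2A$, and $|\bm a|\ge A/34$
unless $\omega_N^2|x_N|<A/25$. In that exceptional case $\omega_N|x_N|<w_N/5$,
and the speed is below $|S|+w_N/5$, where $S$ is the velocity of the centre of
the last vortex. Now consider the positions with $0.4\le|x_N|/\ell_N\le0.45$ for
which $\mathrm ix_N$ is within $\pi/3$ of $S$. They lie in no daughter, have
probability at least $1/71$, and are not exceptional. Their speed is at least
$|S|+w_N/5$. So if any exceptional position has speed above $U$, all of these do,
which proves (\ref{last}). The moments of $|\bm a|$ and $A$ are therefore
comparable, with or without conditioning on $|\bm v|>U$.

From now on, for $q\ge1$, we define $p$ and $\chi$ by
\begin{equation}
p+\zeta(p)=3q,\qquad \chi=p-2q .
\label{pchi}
\end{equation}
Suppose that the particle has reached generation $m$, that is $N\ge m$, and that
$R_m>1$. In both settings, given the history up to that point,
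\begin{equation}
\langle A^q\,|\,\mbox{history}\rangle\asymp
\Rey^{\chi}\,w_m^p\,\ell_m^{-\zeta(p)} .
\label{free}
\end{equation}
For the Euler flows, $A^q\asymp\sum_{m\le k\le N}A_k^q$ and
$A_k^q=\Rey^\chi w_k^p\ell_k^{-\zeta}R_k^{-\chi}$. By (\ref{tilt}), the ratio of
the two sides of (\ref{free}) is comparable to
$\langle\sum_kR_k^{-\chi}\rangle_p$, summed up to the first $k$ with $R_k\le1$.
Here $\chi=(p-2\zeta)/3>0$, the $R_k$ fall geometrically, and the last one
exceeds $\lambda^{-3/2}$. The sum is thus of order one. For the cascade,
$A^q=\Rey^\chi w_N^p\ell_N^{-\zeta}R_N^{-p}$, and the ratio is
$\langle R_N^{-p}\rangle_p\ge1$. It is at most
$\lambda^p\langle W^{-p}\rangle_p\langle\sum_{k<N}R_k^{-p}\rangle_p\le C$,
because $\langle W^{-p}\rangle_p=\lambda^\zeta$.

Taking $m=0$ gives the multifractal moments,
\begin{equation}
\langle|\bm a|^q\rangle\asymp\Rey^\chi,\qquad
\langle|\bm a|^q\,|\,V\rangle\asymp\Rey^\chi V^p\quad(V>\nu).
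\label{moments}
\end{equation}
For She--L\'ev\^eque statistics and $q=2$ one finds $p=4.57$, $\zeta(p)=1.43$ and
$\chi=0.57$. The exponent $4.57$ of \cite{biferale} is thus correct for
conditioning on the amplitude $V$. We shall also need the bound
\begin{equation}
A\le C\nu^2/\eta(V)^3,\qquad \eta(V)=(\nu/V)^{1/(1+h_-)},
\label{amax}
\end{equation}
for $V>\nu$. It follows from $w_k\le V\ell_k^{h_-}$ and $R_{N-1}>1$, which give
$\ell_N>\eta(V)/\lambda$.

The distribution of $A$ in the Euler flows is obtained similarly. For
$\alpha\ge\nu^2$, let $n$ be the largest integer with
$\ell_n\ge(\nu^2/\alpha)^{1/3}$. Let
$P_n(h)=\phi^n\PP(W_1\cdots W_n=\ell_n^h)$, the exact counterpart of
$\ell_n^{3-D(h)}$, and put
$T_n(\alpha)=\sum_hP_n(h)\,G(\alpha^{1/2}\ell_n^{1/2-h})=\phi^n\PP(A_n>\alpha)$.
Then
\begin{equation}
T_n(\alpha)\le\PP(A>\alpha)\le\ell_n^{-\zeta(0)}\,T_n(\alpha/\lambda^3).
\label{tail}
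\end{equation}
Indeed, $A_n>\alpha$ implies $R_n>1$, so the particle reaches generation $n$ with
probability $\phi^n$, and then $A\ge A_n$. Conversely, if $A>\alpha$, either
$N\le n$ and $A_n>\alpha$, or $R_n>1$ and $A_n>\nu^2/\ell_n^3>\alpha/\lambda^3$.
By (\ref{last}) these bounds pass to $|\bm a|$ up to constants.

The argument of $G$ in $T_n$ is of order $\alpha^{(1+h)/3}\nu^{(1-2h)/3}$. So
$T_n$ is the integrated form of the probability density of \cite{biferale}, with
no need for the cutoffs in $h$ and in the acceleration imposed there. The two
bounds differ by a power $\zeta(0)\le\ln3/\ln\lambda$, which can be made
arbitrarily small.

We now come to the main result. In both settings, for each $q\ge1$ there is a
constant $U_0$ such that, for all $U\ge U_0$ and all $\Rey\ge1$,
\begin{equation}
\begin{split}
&\big\langle|\bm a|^q\,\big|\,|\bm v|>U\big\rangle\asymp
\Rey^{\chi}\,U^{p}\,\Lambda^{\theta},\qquad \theta=\zeta(p)-ph_-,\\
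&\Lambda=\min\big\{U^{2/h_-},\,(U\,\Rey)^{1/(1+h_-)}\big\}.
\end{split}
\end{equation}
The factor $\Lambda^\theta$ is absent from \cite{biferale}. By (\ref{zeta}),
$\theta\ge0$, with equality only for a cascade without intermittency. In terms of
the crossover speed $U_*=\Rey^{h_-/(2+h_-)}$, the law reads
\begin{equation}
\big\langle|\bm a|^q\,\big|\,|\bm v|>U\big\rangle\asymp
\begin{cases}
\Rey^\chi\,U^{2\zeta(p)/h_--p}, & U\le U_*,\\[2pt]
\big(\Rey^{1-2h_-}U^3\big)^{q/(1+h_-)}, & U\ge U_* .
\end{cases}
\label{main}
\end{equation}
For the She--L\'ev\^eque cascade the variance grows as $U^{21.2}$ up to
$U_*=\Rey^{1/19}$, and as $U^{5.4}$ beyond. The final exponent, $6/(1+h_-)$,
depends only on the most singular structures. It tends to the value $6$ of
\cite{sawford} as $h_-\to0$. The conditional flatness of this cascade is of order
$\max\{1,(U_*/U)^{19}\}^{0.36}$, and so falls to order one at large speed. The
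argument of \cite{biferale} would make it grow as $(U\,\Rey)^{0.36}$.

We prove (\ref{main}) for both settings at once, with $A$ in place of $|\bm a|$.
Put $\rho=1$ for the cascade, and let $K=\rho/(1-b)$, which exceeds $1$. Call
step $k$ {\em extremal} if $W_{k+1}=b$ and, in the Euler flows, the particle lies
in a daughter on the outermost circle. We draw all steps in advance,
independently of $V$, so that each is extremal with probability $\varpi>0$.

Let $\bm v_{\ge m}$ be the sum of the terms $k\ge m$ of the velocity. Since
$K=\rho+bK$, induction from $k=N$ gives $|\bm v_{\ge m}|\le Kw_m$. If step $m$ is
not extremal, it gives $|\bm v_{\ge m}|\le(K-\delta)w_m$. Here $\delta=(b-b')K$
for the cascade and $\delta=\min\{K-1,\,2/\lambda,\,(b-b')K\}$ for the Euler
flows. In both cases $K-\delta\ge1$.

Let $H$ be the event $|\bm v|>U$, which implies $V>U/K$. Let $n_1$ and $n_2$ be
the largest integers with $U^2b^{n_1}\ge1$ and $(U/K)(b/\lambda)^{n_2}\ge\nu$.
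Set $n=\min(n_1,n_2)-J$, with a constant $J$ fixed below, so that
$\lambda^n\asymp\Lambda$. We take $U_0\ge K$ so large that $n\ge n_0$, where
$b^{n_0}\le1/10$.

Let $E_m$ be the event that the first $m$ steps are extremal. On $E_m$, if
$V>U/K$ and $m\le n_2$, the particle reaches generation $m$ with $w_m=Vb^m$ and
$R_m>1$. The first $m$ terms of its velocity then sum to a vector of length
$V\sigma_m$. Here $\sigma_m=|\sum_{k<m}\rho b^k\bm e_k|\le K(1-b^m)$, and the
$\bm e_k$ are the directions of the terms. For $0\le y\le K$ define
\[
Q_m^{(s)}(y)=\big\langle V^s;\,E_m,\;V(\sigma_m+yb^m)>U\big\rangle .
\]
We use two properties of the Gaussian: $x\le-G'(x)/G(x)\le1+x$, and
$\langle V^s;V>x\rangle\le Cx^sG(x)$ for $x\ge1$.

First, $H$ is not too rare. Choose $j$ and a small angle $\epsilon$ such that
$K(1-b^j)\cos\epsilon-Kb^j\ge K-\delta/2$. Follow $E_m$ by $j$ extremal steps
whose directions are within $\epsilon$ of the velocity accumulated so far. This
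has a fixed positive probability. Whatever happens afterwards, the speed is at
least $V[\sigma_m+(K-\delta/2)b^m]$. Hence
\begin{equation}
\PP(H)\ge c\,Q_m^{(0)}(K-\delta/2),\qquad m+j\le n_2 .
\label{s1}
\end{equation}
For $m=0$ this gives $\PP(H)\ge cG(U)$. Splitting at $V=U$ then gives
$\langle V^s;H\rangle\le CU^s\PP(H)$ for every $s\ge0$.

Second, an early departure from the extremal branch is costly. Take $J\ge j$ and
$m<n$, and put
\[
x=\frac{U}{\sigma_m+(K-\delta)b^m},\qquad
x'=\frac{U}{\sigma_m+(K-\delta/2)b^m}.
\]
Then $x\ge U/K$ and $x^2-x'^2\ge x^2(1-x'/x)\ge x^2\delta b^m/2K$. Therefore
\[
\langle V^s;V>x\rangle\le Cx^se^{-\delta x^2b^m/4K}G(x')
\le CU^se^{-cU^2b^m}G(x'),
\]
where the last step uses $U^2b^m\ge1$. Averaging over $\sigma_m$ and using
(\ref{s1}),
\begin{equation}
Q_m^{(s)}(K-\delta)\le CU^se^{-cU^2b^m}\,\PP(H),\qquad m<n,
\label{s2}
\end{equation}
with constants independent of $J$. If $H$ occurs and $m$ is the first step that
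is not extremal, then the event in $Q_m^{(0)}(K-\delta)$ occurs. Since
$U^2b^m\ge b^{m-n-J}$, we can fix $J$ so that these probabilities, summed over
$m<n$, are at most $\PP(H)/2$. Thus
\begin{equation}
\PP(E_n\cap H)\ge\tfrac12\PP(H).
\label{s3}
\end{equation}
A fast particle typically follows the most singular branch down to the scale
$1/\Lambda$.

Third, suppose that $n_2<n_1$. Then $\ell_n\asymp\eta(U)$, and
$\Rey^\chi U^p\Lambda^\theta\asymp(\nu^2/\ell_n^3)^q$. On $E_n\cap H$ we have
$A\ge c\nu^2/\ell_n^3$, so (\ref{s3}) gives the lower bound in (\ref{main}). The
upper bound follows from (\ref{amax}) and
$\langle V^s;H\rangle\le CU^s\PP(H)$.

Fourth, suppose that $n_1\le n_2$, so that $U^2b^n\asymp1$. We show that the
generations beyond $n$ are then almost unconstrained, in the sense that
\begin{equation}
Q_n^{(s)}(K)\le CU^s\,Q_n^{(0)}(0).
\label{s4}
\end{equation}
Where $\sigma_n\ge K/2$, the thresholds $U/\sigma_n$ and $U/(\sigma_n+Kb^n)$ are
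of order $U$ and differ by at most $C/U$. The corresponding values of $G$ are
therefore comparable. Where $\sigma_n<K/2$, we have $\sigma_n+Kb^n\le0.6K$, and
the contribution is at most $CU^s\varpi^nG(U/0.6K)$. But aligning the first $n_0$
directions gives $\sigma_n\ge0.6K$ with a fixed positive probability. So
$Q_n^{(0)}(0)\ge c\varpi^nG(U/0.6K)$, and (\ref{s4}) follows.

Reversing every $\bm e_k$ with $k\ge n$ preserves the law and the value of $A$,
and reverses $\bm v_{\ge n}$. For at least one of the two signs the speed is at
least $V\sigma_n$. Together with (\ref{free}) this gives
\[
\PP(H)\ge\tfrac12Q_n^{(0)}(0),\qquad
\langle A^q;H\rangle\ge c\,\Rey^\chi\lambda^{n\theta}Q_n^{(p)}(0),
\]
and $Q_n^{(p)}(0)\ge(U/K)^pQ_n^{(0)}(0)$. By (\ref{s3}) and (\ref{s4}),
$\PP(H)\le2Q_n^{(0)}(K)\le CQ_n^{(0)}(0)$. This proves the lower bound. For the
upper bound, split $H$ according to the first step that is not extremal and apply
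(\ref{free}):
\[
\langle A^q;H\rangle\le C\,\Rey^\chi\lambda^{n\theta}
\Big[\sum_{m<n}Q_m^{(p)}(K-\delta)+Q_n^{(p)}(K)\Big].
\]
By (\ref{s2}) and (\ref{s4}) the bracket is at most $CU^p\PP(H)$. This completes
the proof of (\ref{main}).

The same law holds for bins $U<|\bm v|\le(1+\varepsilon)U$ of any fixed relative
width, once $U$ is large enough. Indeed, the argument for (\ref{s1}) gives
$\PP(H)\ge c_\varepsilon G((1+\varepsilon/2)U/K)$, whereas speeds above the bin
have probability at most $G((1+\varepsilon)U/K)$. By (\ref{main}) at the
threshold $(1+\varepsilon)U$, their share of each moment is negligible.

The second line of (\ref{main}) is also an upper limit for the Navier--Stokes
equations, with no cascade assumed. Fix $0<h<1/2$, and write $[\cdot]_h$ for the
spatial H\"older seminorm. Consider random smooth solutions with bounded velocity
and pressure, driven by a solenoidal force $\bm f$. Suppose that, for
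$-1\le t\le0$, a random number $M\ge1$ satisfies
\begin{equation}
[\bm u]_h\le M,\qquad
\sup|\bm f|+\eta^h[\bm f]_h\le\nu^2/\eta^3,
\label{class}
\end{equation}
where $\eta=(\nu/M)^{1/(1+h)}$. Any force with $\sup|\bm f|+[\bm f]_h\le M^2$
qualifies. Suppose also that the tails are of Gaussian type, uniformly in $\nu$:
$\PP(M>x)\le Ce^{-cx^2}$ and $\PP(|\bm v|>U)\ge ce^{-CU^2}$. Then, at $t=0$ and
for $U\ge1$,
\begin{equation}
\big\langle|\bm a|^q\,\big|\,|\bm v|>U\big\rangle\le
C\big(\Rey^{1-2h}U^3\big)^{q/(1+h)} .
\label{ns}
\end{equation}

The deterministic step is the bound $|\bm a|\le C\nu^2/\eta^3$. It involves the
same viscous scales as the estimates of Chang \cite{chang}, and we obtain it by
Serrin's classical argument \cite{serrin}. Rescale lengths by $\eta$ and times by
$\eta^2/\nu\le1$, so that $\nu=M=1$. In the frame of any particle,
$|\bm u|\le|\bm x|^h$, and the vorticity $\bm\omega$ obeys
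\[
(\partial_t-\Delta)\bm\omega=\nabla\times\bm f
-\nabla\times\nabla\cdot(\bm u\otimes\bm u).
\]
Suppose that $\bm u$ is bounded in the spatial norm $C^s$ on a parabolic
cylinder, with $s=h$ or $s=1+h$. The interior Schauder estimate for the heat
equation bounds $\bm\omega$ in $C^s$ on a smaller cylinder. Incompressibility
then bounds $\bm u$ in $C^{s+1}$. Two such steps give
$|\nabla\bm u|+|\Delta\bm u|\le C$ everywhere at $t=0$, so
$|\delta_{\bm r}\bm u|\le C\min(r,r^h)$. The Poisson equation expresses the
pressure gradient as the integral of
$\delta_{\bm r}\bm u\otimes\delta_{\bm r}\bm u$ against a kernel bounded by
$Cr^{-4}$. This integral is bounded because $h<1/2$, which proves the
deterministic bound. For a large constant $\kappa$, the tail assumptions give
$\langle M^s;M>\kappa U\rangle\le C\PP(H)$. Hence
$\langle M^s;H\rangle\le CU^s\PP(H)$, and (\ref{ns}) follows.

The exponent in (\ref{ns}) cannot be lowered. The flows (\ref{field}) solve the
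Navier--Stokes equations with $\bm f=-\nu\Delta\bm u$. They have
$|\nabla^ju_n|\le CV\ell_n^{h_--j}$, and all their scales exceed
$\eta(1+V)/\lambda$. They therefore satisfy (\ref{class}) with $h=h_-$ and
$M=C(1+V)$, and by (\ref{main}) they attain (\ref{ns}) for $U\ge\max(U_0,U_*)$.
In this class the asymptotic law $v^6$ is impossible.

In conclusion, the multifractal laws for Lagrangian structure functions and
acceleration moments hold, with two-sided bounds, for fluid particles in exact
solutions of the Euler equations. The conditional law $v^{4.57}$ holds only for
the large-scale amplitude. For the velocity of the particle it must be replaced
by (\ref{main}), both in these flows and in the She--L\'ev\^eque cascade itself.
The scope of this result has limits. We have not estimated $U_0$, so we make no
quantitative claim about the few standard deviations reached in existing data.
Our Euler flows are columnar, need a large $\lambda$ to approximate a given
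spectrum, and carry no energy flux; as Navier--Stokes solutions they are forced
at small scales. Whether turbulence forced only at large scales attains
(\ref{ns}) remains open. The conditional flatness offers a test, since the old
and new laws predict opposite trends with speed.

\end{document}
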